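# Nonperturbative Hopf Solitons in an Effective Action for $SU(2)$ Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low-energy expansion of $SU(2)$ Yang–Mills theory leads to the Skyrme–Faddeev–Niemi (SFN) model, with Skyrme coupling $g_1$, together with a second derivative term, with coupling $g_2$. Solitons of this action have been obtained numerically, to first order in $g_2$. We treat the second derivative term exactly. For $0<g_2\le 2g_1$ we prove that the full field equation has a smooth axially symmetric solution of every Hopf charge. For all $g_1>0$ and $g_2\ge0$ we prove that the charges for which the energy attains its absolute minimum have positive lower density. This is new also for the original SFN model, where these charges were known only to form an infinite set containing $\pm1$.

## 1 Introduction

The Skyrme–Faddeev–Niemi (SFN) model describes a unit vector field on $\mathbb R^3$ whose configurations are labelled by the Hopf charge $H$. Numerical work shows that its solitons are rings, links and knots [1, 2, 3]. Gies [4] found that the Wilsonian effective action of $SU(2)$ Yang–Mills theory contains a further quartic term of destabilizing sign, and proposed that a second derivative term could compensate for it.

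Sawado, Shiiki and Tanaka [5] tested this proposal with a one-variable ansatz. They found no stable solution of the fourth-order equation, but obtained numerical solutions with $H=2$ after truncating it at first order in the new coupling $g_2$. They left open whether solitons survive beyond perturbation theory. Later numerical work treated the quartic extension without second derivatives [6].

The rigorous results concern $g_2=0$. Lin and Yang proved that the minimum energy on $\mathbb R^3$ is attained for an infinite set of charges [7], which contains $\pm1$ [8]; see also [9]. Bacho and Melcher [10] recently obtained results of the same type for a second derivative model of frustrated magnets. More is known on compact domains, where charge cannot escape to infinity. There minimizers exist in every class [11], and the unit charge minimizer on a small sphere has been identified [12, 13].

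Let $E_Q$ be the infimum of the static energy (1) at charge $Q$, and let $\mathcal S$ be the set of nonzero $Q$ for which it is attained. In this paper we prove the following statements.

**(A)** *Let $0<g_2\le2g_1$. For every integer $H\neq0$ the full field equation has a smooth finite-energy solution of charge $H$. It minimizes the energy among axially symmetric fields of charge $H$ and winding number $|H|$.*

**(B)** *Let $g_1>0$ and $g_2\ge0$. There is a constant $C$ such that, for $1\le Q\le Q'$,*
$$|E_{Q'}-E_Q|\le C\left[(Q'-Q)^{1/2}+(Q'-Q)\,Q^{-1/4}\right].$$

**(C)** *Let $g_1>0$ and $g_2\ge0$. There is $c>0$ such that $\#(\mathcal S\cap[1,\Lambda])\ge c\Lambda$ for all large $\Lambda$. For $g_2>0$ the minimizers are smooth.*

Statement (A) covers the charge and all the positive values of $g_2$ computed in [5]. It also covers the ratio $g_2=2g_1$ of the classical gauge-fixed action in the gauge used there. The argument of [7] yields only of order $\log\Lambda$ charges below $\Lambda$. Estimate (B) is the new ingredient that raises this to the linear count in (C).

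Section 2 introduces the model and its energy bounds. Section 3 describes how the charge can split and shows that minimizers are smooth. In Section 4 we prove (A), and also show that $\pm1\in\mathcal S$ for $g_2\le14g_1$. In Section 5 we prove (B) by threading a flux tube through a soliton. Section 6 contains the proof of (C), and Section 7 is a summary.

## 2 Skyrme–Faddeev–Niemi model with the second derivative term

For $n:\mathbb R^3\to S^2$ put
$$B_i=\tfrac12\varepsilon_{ijk}\,n\cdot(\partial_jn\times\partial_kn),\qquad \tau=\Delta n+|\nabla n|^2n .$$
Then $\sum_{i,j}|\partial_in\times\partial_jn|^2=2|B|^2$ and $|\tau|^2=|n\times\Delta n|^2=|\Delta n|^2-|\nabla n|^4$. The static energy of [5] is therefore
$$E(n)=\int\left[\frac12|\nabla n|^2+\frac{g_1}{4}|B|^2+\frac{g_2}{8}|\tau|^2\right]d^3x. \tag{1}$$
The configuration space $X$ consists of the maps $n\in H^1_{\rm loc}(\mathbb R^3;S^2)$ with $\nabla n,B\in L^2$. When $g_2>0$ we also require $\nabla^2n\in L^2$. The letters $c,C$ denote positive constants depending only on $g_1,g_2$.

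Since $|B|\le\frac12|\nabla n|^2$, we have $\|B\|_1+\|B\|_2^2\le CE$. A divergence-free field $b\in L^1\cap L^2$ has a Coulomb potential $A[b]$, with curl $b$ and zero divergence, and
$$\|\nabla A[b]\|_2=\|b\|_2,\qquad \|A[b]\|_2\le C\|b\|_{6/5},\qquad \|A[b]\|_3\le C\|b\|_{3/2}. \tag{2}$$

We use two known facts, valid whenever $\nabla n,B\in L^2$. First, $\operatorname{div}B=0$, and
$$H(n)=\frac1{16\pi^2}\int A\cdot B\,d^3x,\qquad A=A[B],$$
is an integer [7, 9]. Second, the Vakulenko–Kapitanski bound [14] holds:
$$E(n)\ge K|H(n)|^{3/4},\qquad K=4\sqrt2\,3^{3/8}\pi^2\sqrt{g_1}.$$
If $B$ changes by $b$, the charge changes by $\delta H$, where
$$16\pi^2\,\delta H=2\int A\cdot b+\int A[b]\cdot b. \tag{3}$$
A reflection of space reverses $H$, so $E_{-Q}=E_Q$.

An upper bound follows from linked tubes, as in [7, 15]. Embed $[0,1]^2\times S^1$ smoothly in $\mathbb R^3$ so that any two circles $\{y\}\times S^1$ link once, and dilate the image by an integer $k$. On it put the field $m(ky)$, where $m:\mathbb R^2\to S^2$ is smooth, $\mathbb Z^2$-periodic, of degree one on each cell, and constant near the cell edges. Extend the field by that constant.

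This field has charge $k^4$. Its first and second derivatives are bounded independently of $k$, so its energy is at most $Ck^3$. By Liouville's theorem every positive integer is a sum of at most 53 fourth powers. Placing the corresponding fields in disjoint balls gives
$$K|Q|^{3/4}\le E_Q\le K'|Q|^{3/4}. \tag{4}$$

We next determine what the energy controls when $g_2>0$. Let $\Pi$ be the projection orthogonal to $n$. Then $|\nabla^2n|^2=|\Pi\nabla^2n|^2+\sum(\partial_in\cdot\partial_jn)^2$, and $|\nabla n|^4-\sum(\partial_in\cdot\partial_jn)^2=2|B|^2$. The equality $\|\nabla^2n\|_2=\|\Delta n\|_2$ thus becomes the Bochner identity
$$\int|\Pi\nabla^2n|^2=\int\left(|\tau|^2+2|B|^2\right). \tag{5}$$
Since $\big|\nabla|\nabla n|\big|\le|\Pi\nabla^2n|$, the Sobolev inequality gives $\int|\nabla n|^4\le CE^2$. Hence
$$\|\nabla^2n\|_2^2\le C(E+E^2)\qquad(g_2>0). \tag{6}$$

For all $g_2\ge0$ we set
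$$e(n)=|\nabla n|^2+|B|^2+g_2|\Pi\nabla^2n|^2,$$
omitting the last term if $g_2=0$. The integrand of (1) is at most $Ce(n)$, and (5) gives $\int e(n)\le CE(n)$.

## 3 Splitting of the charge and regularity

Let $R_\alpha$ be the rotation through $\alpha$ about the third axis. For $g_2>0$ and $N\ge1$, let $X_N\subset X$ be the set of axially symmetric fields of winding number $N$, defined by
$$n(R_\alpha x)=R_{N\alpha}\,n(x).$$
In this section $Y$ is either $X$ or $X_N$, and $E^Y_Q$ is the infimum of $E$ over fields of charge $Q$ in $Y$.

Take a minimizing sequence $n_k\in Y$ of charge $Q\ne0$. By (2), the potentials $A_k$ are bounded in $H^1$. The profile decomposition for bounded sequences in $H^1(\mathbb R^3)$ [16] gives, along a subsequence,
$$A_k=\sum_{j\le J}A^j(\cdot-x_k^j)+r_k^J,\qquad \lim_{J\to\infty}\limsup_{k\to\infty}\|r_k^J\|_3=0 .$$
Here $|x^i_k-x^j_k|\to\infty$ for $i\neq j$, and $A_k(\cdot+x_k^j)\rightharpoonup A^j$ in $H^1$. We discard vanishing profiles. Pairing with $B_k$, which is bounded in $L^{3/2}$, we obtain
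$$16\pi^2Q=\sum_j\int A^j\cdot\operatorname{curl}A^j .$$

Along a further subsequence, $n_k(\cdot+x_k^j)$ converges to a field $n^j$ almost everywhere and weakly in $H^1_{\rm loc}$. If $g_2>0$, it also converges weakly in $H^2_{\rm loc}$, by (6). The quantities
$$\partial_in\times\partial_ln=\tfrac12\partial_i(n\times\partial_ln)-\tfrac12\partial_l(n\times\partial_in)$$
converge as distributions and are bounded in $L^2$. So they converge weakly in $L^2$, and $\operatorname{curl}A^j=B(n^j)$. When $g_2>0$, the field $n\times\Delta n$ converges weakly as well. Lower semicontinuity on large disjoint balls now gives $n^j\in X$ and
$$\sum_jH(n^j)=Q,\qquad \sum_jE(n^j)\le E^Y_Q .$$

If $Y=X_N$, the points $x^j_k$ stay at bounded distance from the axis. Otherwise rotations would produce arbitrarily many disjoint balls, each carrying energy at least $E(n^j)/2>0$. We may therefore take these points on the axis, and then $n^j\in X_N$.

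Each profile of nonzero charge has energy at least $K$, so there are finitely many of them. If there is only one, it is a minimizer. Otherwise the infimum at each of their charges is at most $E_Q^Y-K$, and we repeat the argument for those charges. The process terminates, and we obtain nonzero integers $Q_1,\dots,Q_J$ with
$$Q=\sum_jQ_j,\qquad \sum_jE^Y_{Q_j}\le E^Y_Q,\qquad\text{each }E^Y_{Q_j}\text{ attained}. \tag{7}$$
For $g_2=0$ and $Y=X$ this is the substantial inequality of Lin and Yang [7, 8, 9].

Now let $g_2>0$, and let $n$ attain $E_Q^Y$. For $\varphi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ and small $\epsilon$, the field $(n+\epsilon\varphi)/|n+\epsilon\varphi|$ has the same charge. The first variation therefore vanishes if $Y=X$. If $Y=X_N$, the first variation is unchanged when $\varphi$ is replaced by the average of $R_{-N\alpha}\varphi(R_\alpha\,\cdot)$ over $\alpha$. This average is axially symmetric, so the variation again vanishes for every $\varphi$. This is the principle of symmetric criticality [17].

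The integrand of (1) is $\frac{g_2}8|\Delta n|^2$ plus a quartic polynomial in $\nabla n$. With $f=\varphi\cdot n$, the field equation reads
$$\int\Delta n\cdot\Delta(\varphi-fn)+V(\nabla n)\cdot\nabla(\varphi-fn)=0,$$
where $V$ is a cubic polynomial. Using $n\cdot\Delta n=-|\nabla n|^2$, we have
$$\int\Delta n\cdot\Delta(fn)=\int\nabla f\cdot\nabla|\nabla n|^2+2\,\partial_if\,\partial_in\cdot\Delta n+f|\Delta n|^2 .$$
Hence $\Delta^2n=G_0+\operatorname{div}G_1$, where $G_0,G_1$ are polynomials in $n,\nabla n,\nabla^2n$ satisfying
$$|G_0|\le C\left(1+|\nabla n|^4+|\nabla^2n|^2\right),\qquad |G_1|\le C\left(1+|\nabla n|^3+|\nabla n||\nabla^2n|\right).$$

Locally, $\Delta^2n\in W^{-1,p}$ implies $n\in W^{3,p}$ for $1<p<\infty$. We apply this three times.

1. Initially $G_0\in L^1$ and $G_1\in L^{3/2}$. So $n\in W^{3,p}$ for $p<3/2$.
2. Then $\nabla^2n\in L^p$ for $p<3$, and $\nabla n\in L^p$ for all finite $p$. Thus $G_0\in L^p$ for $p<3/2$ and $G_1\in L^p$ for $p<3$. So $n\in W^{3,p}$ for $p<3$.
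3. Then $G_0,G_1\in L^p$ for all finite $p$, and $\nabla^2 n$ is Hölder continuous.

Schauder estimates now give $n\in C^\infty$. Thus, *for $g_2>0$, every minimizer in $X$ or $X_N$ is a smooth solution of the full field equation.*

## 4 Existence of soliton solutions (1): axial symmetry

In cylindrical coordinates a field in $X_N$ has the form $n=R_{N\alpha}u(\rho,z)$. Put $s=(1-u_3^2)^{1/2}$ and $J=u\cdot(\partial_\rho u\times\partial_zu)$. Then
$$|\nabla n|^2=|\nabla u|^2+\frac{N^2s^2}{\rho^2},\qquad |B|^2=J^2+\frac{N^2|\nabla u_3|^2}{\rho^2}. \tag{8}$$

We begin with a lower bound that is linear in the charge. Suppose first that $n$ is smooth and constant outside a ball. Then $u$ is constant on the axis, it has a degree $M$, and $|H|=N|M|$ [2].

Pair the term $N^2s^2/\rho^2$ with $J^2$, and pair the other two terms of (8). Since $|\nabla u||\nabla u_3|\ge s|J|$, each pair contributes at least $\sqrt{g_1/2}\,Ns|J|/\rho$ to the integrand of (1). Also $\int s|J|\,d\rho\,dz\ge|M|\int_{S^2}s=\pi^2|M|$. Therefore
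$$H(n)\in N\mathbb Z,\qquad E(n)\ge2\sqrt2\,\pi^3\sqrt{g_1}\,|H(n)|. \tag{9}$$

A general $n\in X_N$ is uniformly continuous, and $n-n_\infty\in L^6$ for a constant $n_\infty$. So $n$ tends uniformly to $n_\infty$, which equals $\pm e_3$ by symmetry. Cut off $n-n_\infty$ radially, mollify with a radial kernel, and normalize. This gives smooth fields in $X_N$, constant outside a ball, whose gradients converge to $\nabla n$ in $L^2\cap L^4$. The charge and the first two terms of (1) converge, so (9) holds on all of $X_N$.

Apply (7) with $Y=X_N$ and $Q=N$, and write $Q_j=NM_j$. If some $|M_j|=1$, then the infimum at charge $N$ is attained, after the reflection $z\to-z$ if necessary. Otherwise all $|M_j|\ge2$. Since $\sum M_j=1$, there are then at least two terms and one of them is odd, so $\sum|M_j|\ge5$. By (9), this is impossible if some field of charge $\pm N$ in $X_N$ satisfies
$$E^2<200\,\pi^6g_1N^2,\qquad 200\pi^2=1973.9\ldots \tag{10}$$
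A comparison of this kind was used for unit charge in [8, 10]. Here it is needed uniformly in $N$.

For a trial field write $D=\int|\nabla n|^2$, $F=\int|B|^2$ and $T=\int|\tau|^2$. After the best dilation its energy satisfies
$$E^2=D\left(\tfrac12g_1F+\tfrac14g_2T\right). \tag{11}$$

For $N=1$ we take the Hopf map composed with inverse stereographic projection. With $\Omega=2/(1+|x|^2)$ and $\partial_r$ the radial derivative,
$$|\nabla n|^2=8\Omega^2,\qquad |B|=4\Omega^2,\qquad |\partial_rn|^2=4\Omega^2\left(1-x_3^2/|x|^2\right).$$
The Hopf map is harmonic on $S^3$, so $\tau=|x|\Omega\,\partial_rn$. Integration gives $D=F=32\pi^2$ and $T=16\pi^2/3$. Thus
$$E^2=512\,\pi^4\left(g_1+g_2/12\right), \tag{12}$$
which satisfies (10) for $g_2\le2g_1$.

For $N\ge2$ choose $R>N/2$, and write $(\rho,z)=(R+r\cos\beta,\,r\sin\beta)$. Put $u=e_3$ for $r\ge1$. For $r<1$ put
$$u=(\sin\theta\cos\beta,\ \sin\theta\sin\beta,\ \cos\theta),\qquad \cos\theta=1-2v^4,\qquad v=1-r^2 .$$
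With $p=1+v+v^2+v^3$ we have
$$s=2rv^2\sqrt p,\qquad \theta_r=-8v/\sqrt p,\qquad |J|=16v^3 .$$
This field is of class $C^{1,1}$ and has $|M|=1$.

Let $\langle\cdot\rangle$ denote the average over $\beta$. The integral of a function $f$ over the solid torus is $2\pi^2\int_0^1\langle\rho f\rangle\,dv$. We have $\langle\rho\rangle=R$ and, since $R>1$,
$$\langle\rho^{-1}\rangle=\frac1{(R^2-r^2)^{1/2}}\le\frac1{Rv^{1/2}},\qquad \langle\rho^{-3}\rangle=\frac{R^2+r^2/2}{(R^2-r^2)^{5/2}}\le\frac{3-v}{2R^3v^{5/2}} .$$
Using $N<2R$ in (8), we find
$$\frac D{2\pi^2R}\le\int_0^1\left[\frac{64v^2}p+4v^4p+16v^{7/2}(1-v^4)\right]dv=48\ln2-8\pi+\frac{533}{210}+\frac{256}{153}<12.35,$$
$$\frac F{2\pi^2R}\le\int_0^1\left[256v^6+1024v^{11/2}(1-v)\right]dv=\frac{256}7+\frac{4096}{195}<57.6 .$$

It remains to bound $T$. With $e_\theta=\partial u/\partial\theta$,
$$R_{-N\alpha}\tau=\tau_0\,e_\theta+\frac{\partial_\rho u}\rho-\frac{N^2s\cos\theta}{\rho^2}\,e_\theta,\qquad \tau_0=\theta_{rr}+\frac{\theta_r}r-\frac{s\cos\theta}{r^2}=\frac{2r\psi}{\sqrt p}, \tag{13}$$
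where
$$\psi=8-\frac{4vp'}p-\left(4v+5v^2+6v^3+7v^4+8v^5+6v^6+4v^7+2v^8\right).$$
On $[0,1]$ we have
$$4v\le\frac{4vp'}p=\frac{4v}{1+v}+\frac{8v^2}{1+v^2}\le1+5v .$$
The left inequality gives $\psi\le8(1-v)$. The right one gives
$$\psi+40v^4\ge(1-v)\left[7-2v-v^2(1-v)(7+20v)+12v^5+6v^6+2v^7\right]\ge0,$$
because $v^2(1-v)\le4/27$. Hence $\psi^2\le64(1-v)^2+1600v^8$.

We also have $p\ge1+v$ and $p\ge4v^{3/2}$, and $|\partial_\rho u|^2\le\max(\theta_r^2,s^2/r^2)\le16v^{1/2}$. Let $T_1,T_2,T_3$ be the squared $L^2$ norms of the three terms of $\tau$ in (13), divided by $2\pi^2R$. Then
$$T_1\le\int_0^1\left[\frac{256(1-v)^3}{1+v}+1600(1-v)v^{13/2}\right]dv=256\left(8\ln2-\frac{16}3\right)+\frac{1280}{51}<80,$$
$$T_2\le16,\qquad T_3\le32\int_0^1(3-v)\,v^{3/2}\left(1-5v^4+8v^8-4v^{12}\right)dv<9.5 .$$
The triangle inequality gives $T/(2\pi^2R)\le(\sqrt{80}+4+\sqrt{9.5})^2<257$.

For $g_2\le2g_1$ and $R$ close to $N/2$, equation (11) now yields
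$$E^2\le2\pi^4g_1R^2\times12.35\times(57.6+257)<1943\,\pi^4g_1N^2 .$$
This is (10). The minimum is therefore attained, and by Section 3 the minimizer is a smooth solution. Negative charges follow by reflection. **This proves (A).**

The trial field (12) also gives an absolute minimizer. If $1\notin\mathcal S$, the same parity argument with $Y=X$ and (4) gives
$$E_1^2\ge K^2\left(2^{3/4}+3^{3/4}\right)^2>1144\,\pi^4g_1 .$$
For $g_2\le14g_1$ the right side of (12) is less than $1110\,\pi^4g_1$. Hence *$\pm1\in\mathcal S$ for $0\le g_2\le14g_1$.*

## 5 Insertion of a flux tube

From now on $g_1>0$ and $g_2\ge0$ are arbitrary, and no symmetry is imposed. Adding a distant soliton of charge $q$ costs energy of order $q^{3/4}$. We show that a large soliton can absorb the same charge more cheaply. A closed tube of radius $r$ placed inside it costs energy of order $r$, but links a flux of order $r^2$.

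Fix $Q\ge1$ and $n\in X$ with $H(n)=Q$ and $E(n)\le E_Q+1$. Put $\ell=Q^{1/4}$. By (2) and (4),
$$\|B\|_1+\|\nabla A\|_2^2+\int e(n)\le C\ell^3 . \tag{14}$$

**A region of large mean flux.** By Plancherel's theorem, $16\pi^2\ell^4\le\int|\hat B|^2|\xi|^{-1}d\xi$. The region $|\xi|>1/(\delta\ell)$ contributes at most $\delta\ell\|B\|_2^2\le C\delta\ell^4$. The region $|\xi|<\delta/\ell$ contributes at most $C\|B\|_1^2\delta^2\ell^{-2}\le C\delta^2\ell^4$. Fixing $\delta$ small, we conclude that
$$\int_{|\xi|\le1/(\delta\ell)}|\hat B|^2\,d\xi\ge c\,\ell^3 .$$

Let $G$ be the Gaussian probability density whose convolution multiplier is $\exp(-\delta^2\ell^2|\xi|^2)$. Then $\int B\cdot(G*B)\ge c\ell^3$, so $\|G*B\|_\infty\ge c$ by (14). Moreover,
$$\|G\|_\infty\le C\ell^{-3},\qquad \|\nabla G*B\|_\infty\le\|\nabla G\|_\infty\|B\|_1\le C/\ell .$$
Hence there are a point $x_0$, a unit vector $\nu$, and constants $\kappa,c_1>0$ independent of $Q$ and $n$, such that
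$$\nu\cdot(G*B)(x)\ge\kappa\qquad\text{for }|x-x_0|\le2c_1\ell . \tag{15}$$

**Choice of a circle.** Let $20\le r\le c_1\ell$. Let $\Sigma$ be the disc of radius $r$ about the origin with normal $\nu$, and let $\Gamma(t)$ be its oriented boundary, parametrized by arclength. Near $\Gamma$ we use positively oriented coordinates $(t,y)$, where $y\in\mathbb R^2$ consists of the radial and $\nu$ components of the displacement from $\Gamma(t)$.

Put $U=\{|y|<4\}$ and $U'=\{|y|<10\}$. On $U'$ the metric in these coordinates, its inverse and its derivatives are bounded independently of $r$.

Fix a smooth nondecreasing function $\chi$ that vanishes on $[0,2]$, is positive on $(2,\infty)$, and equals one on $[3,\infty)$. Define $\Phi(t,y)=(t,\chi(|y|)y)$ in $U$, and $\Phi(x)=x$ elsewhere. Fix also a nonnegative mollifier $\eta$ supported in the unit ball. For $a\in\mathbb R^3$ put
$$\Psi(a)=\int_\Sigma\nu\cdot(\eta*B)(a+z)\,d^2z,$$
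$$I(a)=\int_Ue(n)(a+\Phi(x))\,d^3x+\int_{U'}\left(e(n)+|\nabla A|^2\right)(a+x)\,d^3x .$$

Choose $a$ at random with density $G(x_0-a)$. By (15), the mean of $\Psi$ is at least $\pi\kappa r^2$. By Fubini's theorem, the Cauchy–Schwarz inequality and (14),
$$\mathbb E\,\Psi^2\le(\pi r^2)^2\|G\|_\infty\|B\|_2^2\le Cr^4,\qquad \mathbb E\,I\le C|U'|\,\|G\|_\infty\ell^3\le Cr .$$
If $P$ is the probability that $\Psi\ge\pi\kappa r^2/2$, then $\pi\kappa r^2\le\pi\kappa r^2/2+(P\,\mathbb E\Psi^2)^{1/2}$. So $P\ge c$. Markov's inequality for $\Psi^2$ and $I$ now shows that, on a set of $a$ of positive measure,
$$cr^2\le\Psi(a)\le Cr^2,\qquad I(a)\le Cr . \tag{16}$$

**Opening the field.** We make room for the tube by the opening method for Sobolev maps [18]. Put $n_a(x)=n(a+x)$ and $\bar n=n_a\circ\Phi$.

For almost every $a$, the field $\bar n$ has the same Sobolev regularity as $n$ and obeys the chain rule. Indeed, for mollifications $n^\epsilon$ of $n$,
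$$\int d^3a\int_U|\nabla^k(n^\epsilon-n)|^2(a+\Phi(x))\,d^3x=|U|\,\|\nabla^k(n^\epsilon-n)\|_2^2\to0$$
for $k=0,1$, and also for $k=2$ if $g_2>0$. Along a subsequence the inner integrals tend to zero for almost every $a$. We fix such an $a$ satisfying (16).

The field $B$ transforms as a two-form. The tangential second derivatives of $\bar n$ are linear in $\Pi\nabla^2n$ and $\nabla n$. Thus $e(\bar n)\le Ce(n_a)\circ\Phi$, and $\int_Ue(\bar n)\le Cr$. For $|y|<2$ the field $\bar n$ is a closed curve $\gamma(t)$ in $S^2$, with
$$\oint\left(|\gamma'|^2+g_2|\Pi\gamma''|^2\right)dt\le Cr . \tag{17}$$

**The tube and its energy.** Transport a tangent frame parallel along $\gamma$, and remove the holonomy by a uniform rotation of rate at most one. This gives a periodic $\mathcal R(t)\in SO(3)$ with $\mathcal Re_3=\gamma$. Writing $h=|\gamma'|$, we have $|\mathcal R'|\le C(1+h)$. If $g_2>0$, we also have $|\mathcal R''|\le C(1+h^2+|\Pi\gamma''|)$.

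Fix a smooth map $m:\mathbb R^2\to S^2$ of degree $\sigma=\pm1$, equal to $e_3$ outside the unit disc. For a periodic function $w\ge1$ define
$$\tilde n(t,y)=\mathcal R(t)\,m\big(w(t)y\big)\quad\text{for }|y|<2,\qquad \tilde n=\bar n\quad\text{elsewhere}.$$
The two expressions agree for $1\le|y|<2$.

If $g_2=0$, take $w=1$. Each component of $B(\tilde n)$ contains at most one $t$-derivative, so $e(\tilde n)\le C(1+h^2)$ for $|y|<2$.

If $g_2>0$, a tube of fixed width would produce a term $h^4$, which (17) does not bound by $Cr$ after integration. We therefore narrow the tube where $h$ is large. Extend $h$ periodically and set
$$w(t)^2=1+\int_{\mathbb R}\frac{h(t')^2+h'(t')^2}{\cosh(t-t')}\,dt' .$$
The one-dimensional Sobolev inequality gives $h\le Cw$. Differentiating the kernel gives $|w'|+|w''|\le Cw$. Since $|h'|\le|\Pi\gamma''|$, (17) gives $\oint w^2\,dt\le Cr$.

The field $\tilde n$ differs from $\bar n$ only for $|y|<1/w$. In that region
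$$|\nabla\tilde n|\le Cw,\qquad |\nabla^2\tilde n|\le C\left(w^2+|\Pi\gamma''|\right).$$
The cross-section has area $\pi/w^2$, so the integral of $e(\tilde n)$ over this region is at most $C\oint(w^2+|\Pi\gamma''|^2)\,dt\le Cr$.

In both cases $\tilde n\in X$, and
$$\int_Ue(\tilde n)\le Cr,\qquad E(\tilde n)\le E_Q+Cr . \tag{18}$$

**The change of charge.** The field $b=B(\tilde n)-B(n_a)$ is divergence-free and compactly supported in $U$. By (16) and (18), $\|b\|_2^2\le Cr$. Hence, by (2),
$$\left|\int A[b]\cdot b\right|\le C|U|^{1/3}\|b\|_2^2\le Cr^{4/3}. \tag{19}$$

For every smooth periodic function $f$ we have
$$\int f(t)\,\nabla t\cdot b\,d^3x=4\pi\sigma\oint f\,dt . \tag{20}$$
If $f$ has mean zero, then $f\nabla t$ is a gradient on $U$ and both sides vanish. It remains to check $f=1$. The map $\Phi$ preserves $t$ and is an orientation-preserving diffeomorphism of $\{2<|y|<4\}$ onto $U\setminus\Gamma$. By change of variables, the contribution of $B(\tilde n)$ from this shell cancels that of $B(n_a)$ from $U$. Each remaining disc $|y|<2$ carries flux $4\pi\sigma$, which proves (20).

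Put $\bar A(t)=(\eta*A)(a+\Gamma(t))$. Cover $U$ by balls of radius 7 centred at roughly unit spacing along $\Gamma$. Poincaré's inequality on these balls and (16) give
$$\int_U|A(a+x)-\bar A(t)|^2\,d^3x+\oint|\bar A'|^2\,dt\le CI(a)\le Cr .$$
With $\zeta=x-\Gamma(t)$ we have the identity
$$\bar A=(\bar A\cdot\Gamma')\nabla t+\nabla(\bar A\cdot\zeta)-(\bar A'\cdot\zeta)\nabla t .$$
Pair it with $b$. By (20) and Stokes' theorem, the first term gives $4\pi\sigma\Psi(a)$. The second gives zero. The third is $O(r)$ by the Cauchy–Schwarz inequality, as is the error in replacing $A(a+x)$ by $\bar A$. From (3) and (19) we obtain
$$H(\tilde n)-Q=\frac{\sigma\Psi(a)}{2\pi}+O\big(r^{4/3}\big).$$

By (16) the first term dominates for large $r$. Together with (18), this gives positive constants $r_0,a_1,a_2$, independent of $Q$, with the following property. *For $r_0\le r\le c_1Q^{1/4}$ and either sign $\sigma$, there is an integer $d$ with*
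$$a_1r^2\le d\le a_2r^2,\qquad E_{Q+\sigma d}\le E_Q+Cr . \tag{21}$$

**Unit steps.** To reach a prescribed charge exactly, we also need
$$|E_{Q+1}-E_Q|\le C\qquad\text{for all }Q. \tag{22}$$
Open an arbitrary $n\in X$ at a point, using $\Phi(x)=\chi(|x|)x$. The function
$$a\mapsto\int_{|x|<4}\left[e(n)(a+\Phi(x))+e(n)(a+x)\right]d^3x$$
is integrable on $\mathbb R^3$, so it is arbitrarily small on sets of positive measure. For a suitable $a$ the opening then raises the energy by at most one. By (2) and (3) it changes the integer $H$ by less than one, hence not at all.

The opened field is constant for $|x|<2$. Insert there a rotated copy of a fixed smooth field of charge $\pm1$ that is constant for $|x|>1$. The cross term in (3) vanishes, since the potential of the opened field is a gradient in this ball. This proves (22).

**Iteration.** Let $1\le Q<Q'$. If $c_1Q^{1/4}<r_0$, then $Q$ is bounded and (B) follows from (22). Otherwise start from either of $Q,Q'$ and move towards the other. When the remaining distance is $q\ge a_2r_0^2$, apply (21) at the current charge with
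$$r=\min\left\{(q/a_2)^{1/2},\ c_1Q^{1/4}\right\}.$$
No step overshoots, so the current charge is always at least $Q$ and this radius is allowed.

A step with $r=c_1Q^{1/4}$ advances by at least $cQ^{1/2}$ and costs at most $CQ^{1/4}$. Such steps cost at most $C(Q'-Q)Q^{-1/4}$ in total. Every other step costs at most $Cq^{1/2}$ and leaves a distance at most $(1-a_1/a_2)q$. These steps cost at most $C(Q'-Q)^{1/2}$ in total. The bounded distance left at the end is covered by (22). **This proves (B).**

## 6 Existence of soliton solutions (2): absolute minima

We now combine (B) with the splitting (7) for $Y=X$. We first find long intervals of charges on which one fragment carries almost all the charge. We then show that the other fragments have bounded total charge.

For a large integer $L$ put $f(q)=\min(q/L,1)^{7/8}$. This function is nondecreasing, and $f(xq)\ge x^{7/8}f(q)$ for $0\le x\le1$. By (4),
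$$\frac{E_q}{f(q)}\ge KL^{3/4}\max\left\{(L/q)^{1/8},(q/L)^{3/4}\right\},\qquad \frac{E_L}{f(L)}\le K'L^{3/4}.$$
Hence $E_q/f(q)$ attains its minimum $\mu$ over the positive integers at some $Q_*$ with
$$\vartheta L\le Q_*\le L/\vartheta,\qquad \vartheta=(K/K')^8 . \tag{23}$$

Let $0<\varepsilon\le1/16$, to be fixed below. By (B) and (4), there is $\delta=\delta(\varepsilon)\in(0,1/2]$, independent of $L$, such that
$$E_Q\le(1+\varepsilon)E_{Q_*}\le(1+\varepsilon)\mu f(Q)\qquad\text{for }Q_*\le Q\le(1+\delta)Q_* . \tag{24}$$

Take such a $Q$ and write $Q=\sum Q_j$ as in (7), with $Q_j\in\mathcal S$ and $|Q_1|$ largest. Put $x_j=\min(|Q_j|/Q,1)$. Then $\sum x_j\ge1$ and
$$E_{Q_j}\ge\mu f(|Q_j|)\ge\mu\,x_j^{7/8}f(Q).$$
So (7) and (24) give $\sum x_j^{7/8}\le1+\varepsilon$. It follows that
$$1\le\sum_jx_j\le x_1^{1/8}(1+\varepsilon),\qquad \sum_{j\ge2}x_j\le\sum_{j\ge2}x_j^{7/8}\le1+\varepsilon-(1+\varepsilon)^{-7}\le8\varepsilon .$$
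In particular $x_j<1$ for $j\ge2$, and
$$q:=\sum_{j\ge2}|Q_j|\le8\varepsilon Q\le Q/2,\qquad |Q-Q_1|\le q .$$

The small fragments cost at least $Kq^{3/4}$, while (B) bounds the cost of absorbing their charge into the large one. Since $Q_1\ge Q/2$, we obtain from (4), (7) and (B)
$$Kq^{3/4}\le\sum_{j\ge2}E_{Q_j}\le E_Q-E_{Q_1}\le C\left(q^{1/2}+qQ^{-1/4}\right)\le Cq^{1/2}+C(8\varepsilon)^{1/4}q^{3/4}.$$
Here $C$ does not depend on $\varepsilon$. Fix $\varepsilon$ so that $C(8\varepsilon)^{1/4}\le K/2$. Then $q\le q_0:=(2C/K)^4$.

Thus *every integer in $[Q_*,(1+\delta)Q_*]$ lies within distance $q_0$ of a positive element of $\mathcal S$*, where $\delta$ and $q_0$ depend only on $g_1,g_2$.

Given a large $\Lambda$, take $L=\lfloor\vartheta\Lambda/2\rfloor$. By (23), the elements of $\mathcal S$ just found are at most $3\Lambda/4+q_0\le\Lambda$. Each is within distance $q_0$ of at most $2q_0+1$ integers. Therefore
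$$\#\big(\mathcal S\cap[1,\Lambda]\big)\ge\frac{\delta Q_*}{2q_0+1}\ge\frac{\delta\vartheta L}{2q_0+1}\ge c\Lambda .$$
Smoothness for $g_2>0$ was shown in Section 3. **This proves (C).**

## 7 Summary

We have studied the SFN model with Gies's second derivative term without expanding in its coupling. For $0<g_2\le2g_1$ the fourth-order field equation has a smooth soliton of every Hopf charge. For every $g_2\ge0$, absolute energy minimizers exist for a positive proportion of all charges. This answers the question left open in [5], and shows that the perturbative truncation used there is not needed for static solitons. At $g_2=0$ it strengthens the infinite set of Lin and Yang to a set of positive lower density.

The solutions in (A) are proved to be minimizers only within their symmetry class. The numerical results at $g_2=0$ [3] suggest that they are not absolute minimizers at high charge. The density in (C) is not explicit, and we have not shown that $\mathcal S$ contains every nonzero integer. That would require excluding both the loss of a fragment of bounded charge and splitting into comparable pieces outside the intervals (24).

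Finally, stability here means minimality of the static energy. The Ostrogradski instability discussed in [5] comes from higher time derivatives. It does not obstruct the existence of static minimizers, but their dynamical stability remains a separate question.
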